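\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\av}{av}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bj}{\mathbf j}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfu}{\mathsf u}

\begin{document}

\title[Global generalized Beltrami fields]{Global generalized Beltrami fields: stability and knotted vortex structures in the Euler equations}
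\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Poyato and Soler constructed Beltrami fields with a nonconstant proportionality factor and knotted vortex tubes in the exterior of a ball. We construct such fields in the whole space. Given any link, any $\lambda\ne0$ and any $k$, there is a $C^k$ solution of $\curl u=fu$, $\divop u=0$ on $\RR^3$ with the optimal decay $1/|x|$, for which $f-\lambda$ is compactly supported and small in $C^k$. The factor varies on the knots themselves: each component of the link, slightly deformed, is the core of a vortex tube foliated by level sets of $f$. The solution is $C^\infty$ outside finitely many tori. Every strong Beltrami field that vanishes at infinity is a uniform $C^k$ limit of such fields. We also obtain knotted solutions that are $C^\infty$ everywhere, with a factor that depends on a free function of two variables, at the price of quadratic growth.

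The main proof is a fixed point scheme of Grad--Rubin type in which all the invariant tori have the same badly approximable rotation number. The derivative lost to the small divisors is then recovered from the Beltrami equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Beltrami field} is a solution of
\begin{equation}\label{B}
\curl u=fu,\qquad \divop u=0
\end{equation}
for some function $f$, called the proportionality factor. Such a field is a stationary solution of the Euler equations
\[
\partial_tu+(u\cdot\nabla)u=-\nabla p,\qquad \divop u=0,
\]
with $p=-|u|^2/2$, and it is a force-free equilibrium in magnetohydrodynamics. Arnold's structure theorem \cite{Arnold} points to these fields as the place to look for steady flows with complicated vortex lines.

\emph{Strong} Beltrami fields, those with $f$ equal to a constant $\lambda\neq0$, are very flexible. Enciso and Peralta-Salas showed that they realize any link as a set of vortex lines or of thin vortex tubes \cite{EP12,EP15}. The fields of \cite{EP15} decay as $1/|x|$. This is optimal, because a solution of \eqref{B} on $\RR^3$ that is $o(1/|x|)$ vanishes \cite{Nad,CC}. \emph{Generalized} Beltrami fields, whose factor is not constant, are far more rigid. The factor is a first integral, $u\cdot\nabla f=0$, and for most functions $f$ there is no nontrivial solution, even locally \cite{EP16,CK}.

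The closest result to ours is that of Enciso, Poyato and Soler \cite{EPS}, which builds on \cite{KNW}. They perturb a strong Beltrami field into a generalized one with finite but arbitrary regularity, optimal decay and knotted vortex tubes, defined in the exterior of a small ball. The ball is essential to their method: the factor is transported along a stream tube that leaves the ball and returns to it, so no stream line has to be followed forever. If instead the domain is $\RR^3$ and $f-\lambda$ has compact support, the region where $\nabla f\ne0$ is filled with closed invariant surfaces, and one meets the small divisors behind Grad's conjecture. The generalized Beltrami fields on $\RR^3$ known to us have a Euclidean symmetry, as do Abe's vortex rings \cite{Abe}. In bounded knotted solid tori, Enciso, Luque and Peralta-Salas \cite{ELP} found Lipschitz solutions with a piecewise constant factor.

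Grad's conjecture has recently been disproved \cite{GLT,Lan}, and Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP} have given smooth counterexamples of every knot type. These equilibria live in bounded solid tori and have nonconstant plasma pressure, so they are not Beltrami fields. The explicit force-free examples of \cite{SBKB} have a constant factor; that paper also announces a construction with variable factor and closed lines in a toroidal core.

The purpose of this paper is to pass from almost global to global generalized Beltrami fields. Our main result (Theorem~\ref{T.knots}) states that for every link and every $k$ there is a $C^k$ solution of \eqref{B} on the whole of $\RR^3$ that decays as $1/|x|$, with $f-\lambda$ compactly supported and as small as we please in $C^k$. In \cite{EPS} the knotted tubes lie where the factor is constant. Here each of them is foliated by regular level sets of $f$. The solution is $C^\infty$ on these tubes, so we obtain in particular smooth force-free fields with nonconstant factor and nested flux surfaces in solid tori of any knot type. The same construction gives a global stability theorem (Theorem~\ref{T.stab}): every strong Beltrami field that tends to zero at infinity can be approximated by such solutions in $C^k(\RR^3)$. No dynamical hypothesis on the field is needed.

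In \cite{EPS} the factor depends on a free function of two variables. That freedom is absent from the above theorems, and we recover it with a second, softer construction (Theorem~\ref{T.smooth}). It gives global solutions that are $C^\infty$ everywhere and have knotted vortex tubes, but for which we only have the bound $|u|\le C(1+|x|^2)$. One would like to have $C^\infty$ regularity everywhere and optimal decay for the same knotted solution. We have not been able to prove or disprove that this is possible.

The main proof alternates, as in the method of Grad and Rubin \cite{GR,EPS}, between an inhomogeneous Beltrami equation and a transport problem:
\[
\curl u-\lambda u=(\varphi\circ\Phi^{-1})\,u,\qquad \partial_s\Phi\ \text{ parallel to }\ u\circ\Phi .
\]
Here $\Phi(s,y)$, $|y|\le 1$, parametrizes a thin solid torus by stream lines, and $\varphi$ is a radial function of $y$. There are three points to arrange.

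First, we ask all the tori $|y|=\mathrm{const}$ to have the same badly approximable rotation number. The transport problem then loses exactly one derivative, which the Beltrami equation gives back. We differentiate the transport equation twice, so that Schauder's theorem applies in a fixed Sobolev space. This device is modelled on Herman's treatment of rotation numbers of constant type \cite{Her} and on the paradifferential fixed point method of Alazard and Shao \cite{AS}.

Second, a constant rotation number is a condition in one variable, and it determines $\varphi$. The idea of fixing the rotation number and solving for a profile is also used in \cite{PS,EPP}.

Third, $\varphi$ must vanish to high order at $|y|=1$. We meet these finitely many conditions by adding finitely many global strong Beltrami fields. They act on the rotation number because the cross sections of our tubes are slightly elliptic.

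The paper is organized as follows. Section~\ref{S.tubes} constructs the strong Beltrami fields that we perturb. Section~\ref{S.scheme} contains the fixed point scheme and the regularity of its solutions. The results on knots and on stability are deduced in Section~\ref{S.knots}, and the everywhere smooth solutions are built in Section~\ref{S.smooth}. Section~\ref{S.pot} proves the potential estimate used in the scheme.

\subsubsection*{Notation}
We fix $\lambda\neq0$, and strong Beltrami fields always have this factor. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
\[
G(x)=\frac{\cos\lambda|x|}{4\pi|x|},\qquad G_0(x)=\frac1{4\pi|x|}.
\]
The plane is identified with $\mathbb C$, $D$ is the unit disk, and $\rot g=\partial_1g_2-\partial_2g_1$ for a planar field $g$. Thus $\Delta g=\nabla\divop g+i\nabla\rot g$.

In Sections~\ref{S.tubes}, \ref{S.scheme} and \ref{S.pot} we fix a smooth link $\Gamma$ and an integer $m\ge12$. There are two small parameters, an ellipticity $\sigma$ and a thickness $\rho$, and we set
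\[
\kappa:=\rho^m.
\]
The parameter $\sigma$ is chosen first, and all estimates are for $\rho$ small in terms of $\sigma$. Constants denoted by $C_0$ depend only on $\Gamma,\lambda,m$. Those denoted by $C$, or implicit in $O(\cdot)$, may also depend on $\sigma$, but not on $\rho$.

We write the formulas for one component of $\Gamma$. When there are several, each has its own coordinates, ellipticity and unknowns, the norms are added, and $\sigma$ in an estimate means the largest ellipticity. The components interact only through Propositions~\ref{P.pot} and \ref{P.global}, which hold for the whole link.

\section{The Beltrami equation in thin tubes}\label{S.tubes}

\subsection{Coordinates and small divisors}
Let $\gamma:\RR/\ell\ZZ\to\RR^3$ be an arclength parametrization and $t=\gamma'$. Choose a periodic positive orthonormal frame $(\nu_1,\nu_2,t)$ such that $\tau:=\nu_1'\cdot\nu_2$ is constant. Adding a full twist if necessary, we assume $\tau\ne\lambda/2$. We use the coordinates
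\[
x=\gamma(s)+z_1\nu_1(s)+z_2\nu_2(s),\qquad z=z_1+iz_2,
\]
in which the volume element is $\beta\,ds\,dz$, with $\beta=1-t'\cdot(z_1\nu_1+z_2\nu_2)$. For a vector field $u$, put $u_\parallel=u\cdot t$ and $u_\perp=u\cdot\nu_1+iu\cdot\nu_2$. Then
\begin{equation}\label{rotz}
t\cdot\curl u=\rot_zu_\perp ,
\end{equation}
and where $u_\parallel>0$ the stream lines are the solutions of
\begin{equation}\label{lines}
\frac{dz}{ds}=\beta\,\frac{u_\perp}{u_\parallel}-i\tau z .
\end{equation}
If $\divop u=0$, the flow of \eqref{lines} preserves the flux $u_\parallel\,dz$.

For $0<\sigma<1/4$, set
\begin{equation}\label{omega}
\omega:=\Big(\frac\lambda2-\tau\Big)\frac{1-\sigma^2}{1+\sigma^2},\qquad E(s)\zeta:=e^{i\omega s}\zeta+\sigma e^{-i\omega s}\bar\zeta .
\end{equation}
The first expression is Mercier's formula for the rotation about an elliptic axis \cite{Mer}. It is strictly monotone in $\sigma$, and badly approximable numbers are dense. Hence there are arbitrarily small $\sigma$ for which, with some $c>0$,
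\begin{equation}\label{dioph}
|p\omega+2\pi q/\ell|\ge\frac c{1+|p|}\qquad\text{for all }(p,q)\in\ZZ^2\setminus\{0\}.
\end{equation}
We only consider such $\sigma$. We shall use rotating coordinates $(s,\zeta)$, given by $z=\Psi(s,\zeta)$ with $\Psi$ smooth and
\begin{equation}\label{Psi}
\Psi(s,\zeta)=E(s)\zeta+O(|\zeta|^2),\qquad \Psi(s+\ell,\zeta)=\Psi(s,e^{i\omega\ell}\zeta).
\end{equation}
Scalar functions on the tube have the same periodicity as $\Psi$. By a \emph{planar field} we mean a complex-valued function with $g(s+\ell,\zeta)=e^{-i\omega\ell}g(s,e^{i\omega\ell}\zeta)$. Writing $\zeta=re^{i\theta}$, it has an expansion
\[
g=\sum_{p,q}g_{pq}(r)\,e^{i(p+1)\theta}e^{i(p\omega+2\pi q/\ell)s}.
\]
Let $Pg$ be the term with $p=q=0$. Let $\cI g$ be obtained by deleting that term and dividing the others by $i(p\omega+2\pi q/\ell)$, so that
\[
\partial_s\cI=1-P.
\]
We split $Pg$ into its radial part $P_rg=(\operatorname{Re}g_{00})e^{i\theta}$ and its angular part $P_ag=i(\operatorname{Im}g_{00})e^{i\theta}$. These three projections are averages of rotations, reflections and translations in $s$, with signs. They therefore do not increase the $L^2$ norm of the tensor of $\zeta$-derivatives of any given order.

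For a scalar $F$, let $\av F$ be its average in $s$ and $\theta$. Then
\begin{equation}\label{Pa}
P_a\nabla F=0,\qquad P_a(i\nabla F)=i\nabla\av F,\qquad P_ag=0\iff\av\rot g=0 .
\end{equation}

\subsection{Approximate solutions}
We call $(\curl-\lambda)u$ the residual of $u$.

\begin{lem}\label{L.res}
Let $u$ be smooth and divergence-free near $\Gamma$, with residual $O(|z|^d)$, $d\ge1$. Then the residual equals $\curl A$ for a smooth $A=O(|z|^{d+1})$. Moreover, by adding to $u$ a divergence-free field that is $O(|z|^{d+1})$, one can make the residual vanish on $\Gamma$ to any given finite order.
\end{lem}

\begin{proof}
The residual is divergence-free, so it defines a closed $2$-form. The homotopy formula for the contraction $(s,z)\mapsto(s,\epsilon z)$ gives $A$. The Laplacian in $z$ maps homogeneous polynomials of degree $d+3$ onto those of degree $d+1$, and $\Delta-\Delta_z$ lowers the order of vanishing by at most one. So there is a field $Q=O(|z|^{d+3})$ with $\Delta Q=A+O(|z|^{d+2})$. The residual of $u+\curl\curl Q$ is $\curl(A-\Delta Q)-\lambda\curl\curl Q=O(|z|^{d+1})$. Now iterate.
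\end{proof}

\begin{pro}\label{P.formal}
There are coordinates as in \eqref{Psi} and smooth divergence-free fields $\tilde u,\tilde v_1,\dots,\tilde v_{m+1}$ near $\Gamma$, all with residual $O(|z|^{2m+1})$, such that:
\begin{enumerate}
\item $\tilde u=t$ on $\Gamma$, and its stream lines satisfy $d\zeta/ds=O(|\zeta|^{m+2})$.
\item $\tilde v_{j\parallel}=O(|\zeta|^{2j})$ and $E^{-1}\tilde v_{j\perp}=V_j+O(|\zeta|^{2j})$, where the planar field $V_j$ is a homogeneous polynomial of degree $2j-1$ in $(\zeta,\bar\zeta)$ with
\begin{equation}\label{Vj}
\av\rot V_j=|\zeta|^{2j-2}.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
Let $H_j=\operatorname{Re}z^{2j}$. Up to $O(|z|^{2j})$, the field $\curl(H_jt)$ is normal, with normal component $-i\nabla_zH_j$. Its residual is $O(|z|^{2j-1})$ because $H_j$ is harmonic. Since $\det E=1-\sigma^2$,
\[
E^{-1}(-i\nabla_zH_j)(E\zeta)=-\frac{i\nabla_\zeta(H_j\circ E)}{1-\sigma^2},\qquad \av(H_j\circ E)=\binom{2j}j\sigma^j|\zeta|^{2j}.
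\]
As $\rot(i\nabla F)=\Delta F$ and $\sigma\neq0$, a constant multiple of $\curl(H_jt)$ satisfies (2). Lemma~\ref{L.res} turns it into $\tilde v_j$. Note that $PV_j=i|\zeta|^{2j-2}\zeta/(2j)$.

To construct $\tilde u$, start with $\Psi=E\zeta$ and the field $\beta^{-1}\partial_s$, the derivative being taken at fixed $\zeta$. It is divergence-free, with $u_\parallel=1$ and $u_\perp=\beta^{-1}(i\tau+E'E^{-1})z$. By \eqref{rotz} and \eqref{omega}, the tangential component of its curl on $\Gamma$ is
\[
2\tau+2\omega\,\frac{1+\sigma^2}{1-\sigma^2}=\lambda .
\]
If $Q$ is a normal field, quadratic in $z$, with $\rot_zQ_\perp=c_1(s)z_1+c_2(s)z_2$, then $\curl Q=(c_1z_1+c_2z_2)t+O(|z|^2)$. Adding $\curl Q$ changes the curl on $\Gamma$ by $(c_1\nu_1+c_2\nu_2)\times t$, so we can make the residual $O(|z|)$. After applying Lemma~\ref{L.res}, the residual is $O(|z|^{2m+1})$ and the stream lines satisfy $d\zeta/ds=O(|\zeta|^2)$.

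We now perform a Birkhoff normalization. Suppose that $d\zeta/ds=W_d+O(|\zeta|^{d+1})$, with $W_d$ homogeneous of degree $d$ and $2\le d\le m+1$. Replacing $\Psi(s,\zeta)$ by $\Psi(s,\zeta+\cI W_d)$ changes $W_d$ into $PW_d$. This is zero for even $d$, and equals $c|\zeta|^{d-1}\zeta$ for odd $d$. We have $\operatorname{Re}c=0$, since otherwise a divergence-free field would be transverse to the small tori $|\zeta|=\mathrm{const}$. Adding $a\tilde v_j$ to the field, with $2j-1=d$, changes $W_d$ by $aV_j$ and leaves the lower orders alone. A suitable real $a$ thus gives $c=0$, and (1) follows by induction.
\end{proof}

\subsection{The inhomogeneous Beltrami equation}
Put $y=\zeta/\rho$ and $T_r=\{|y|<r\}$. From now on, $D$, $\nabla$, $\Delta$, $\rot$ and $\divop$ act in the variable $y$ when they are applied to planar fields or to scalars written in the coordinates $(s,y)$. The space $X^n(T_r)$ has the norm
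\[
\|g\|_n^2=\int_0^\ell\Big(\|g(s,\cdot)\|^2_{H^n(|y|<r)}+\|\partial_sg(s,\cdot)\|^2_{H^{n-1}(|y|<r)}\Big)\,ds .
\]
For $n\ge3$ it is an algebra, and it embeds in $C_sH_y^{n-1}\subset C_sC_y^{n-3}$. A smooth function that is $O(|z|^d)$ has norm $O(\rho^d)$. The following estimate is proved in Section~\ref{S.pot}.

\begin{pro}\label{P.pot}
Let $\mathsf K$ be a fixed kernel, smooth away from $0$, with $\partial^\alpha\mathsf K=O(|x|^{-2-|\alpha|})$ near $0$ for all $\alpha$. If $1\le n\le m$ and $g\in X^n(T_3)$ has compact support in $T_3$, then
\[
\|\mathsf K*g\|_{X^{n+1}(T_3)}\le C_0\rho\,\|g\|_{X^n(T_3)}.
\]
\end{pro}

It applies to $\nabla G_0$ and to the operator
\[
\cB\bj:=(\curl+\lambda)(G*\bj)+\lambda^{-1}\nabla\divop\big((G-G_0)*\bj\big),
\]
because $G-G_0$ is $|x|$ times a smooth function. Using $\Delta(G-G_0)=-\lambda^2G$, one finds that for every compactly supported $\bj$,
\begin{equation}\label{Bj}
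\divop\cB\bj=0,\qquad(\curl-\lambda)\cB\bj=\bj+\nabla G_0*\divop\bj .
\end{equation}

\subsection{Global strong Beltrami fields}
We use the following approximation theorem.

\begin{theo}[{\cite[Theorem 8.3]{EP15}}]\label{T.Runge}
Let $K\subset\RR^3$ be compact with connected complement. A strong Beltrami field defined near $K$ can be approximated in any $C^k(K)$ norm by strong Beltrami fields on $\RR^3$ that are $O(\langle x\rangle^{-1})$ together with all their derivatives.
\end{theo}

\begin{pro}\label{P.global}
For each small $\rho$ there are strong Beltrami fields $u_0,v_1,\dots,v_{m+1}$ on $\RR^3$, with the above decay, such that in $X^{m+1}(T_2)$
\[
\|u_0-\tilde u\|_{m+1}\le\rho^2\kappa,\qquad \|v_{j\parallel}\|_{m+1}+\|E^{-1}v_{j\perp}-V_j\|_{m+1}\le C\rho .
\]
The fields $v_j$ attached to one component of $\Gamma$ are $O(\rho)$ on the other tubes.
\end{pro}

\begin{proof}
Write the residual of $\tilde u$ as $\curl A$ with $A=O(|z|^{2m+2})$. Let $\bj=\curl(\chi(|y|)A)$, where $\chi$ is a fixed cutoff equal to $1$ near $[0,2]$ and supported in $[0,3)$. Then $\|\bj\|_m=O(\rho^{2m+1})$. By \eqref{Bj} and Proposition~\ref{P.pot}, $\tilde u-\cB\bj$ is a strong Beltrami field near $\overline{T_2}$ that differs from $\tilde u$ by $O(\rho^{2m+2})$. Do the same with $\rho^{1-2j}\tilde v_j$, taken to be zero near the other components; the correction is $O(\rho)$. Finally, with $\rho$ fixed, apply Theorem~\ref{T.Runge} on $\overline{T_2}$.
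\end{proof}

By \eqref{lines}, the stream lines of a field $u$ close to $t$ solve $dy/ds=W[u]$, where
\begin{equation}\label{W}
W[u]:=\rho^{-1}(D_\zeta\Psi)^{-1}\Big(\beta\frac{u_\perp}{u_\parallel}-i\tau\Psi-\partial_s\Psi\Big).
\end{equation}
We have $W[\tilde u]=O(\rho\kappa)$, $\tilde u_\perp=O(\rho)$ and $\tilde u_\parallel=1+O(\rho)$. For $u=\tilde u+\rho v$,
\[
W[u]-W[\tilde u]=(D_\zeta\Psi)^{-1}\beta\,\frac{\tilde u_\parallel v_\perp-v_\parallel\tilde u_\perp}{\tilde u_\parallel u_\parallel}.
\]
Consequently, if $\|v\|_{m+1}=O(\kappa)$,
\begin{equation}\label{Wlin}
W[\tilde u+\rho v]=E^{-1}v_\perp+O(\rho\kappa)\qquad\text{in }X^{m+1}(T_2).
\end{equation}

\section{A fixed point scheme for strong Beltrami fields}\label{S.scheme}

\subsection{Preliminaries on the transport problem}
Write $X^n=X^n(T_1)$. We look for an embedding $\Phi(s,y)=(s,y+h(s,y))$ of $\overline{T_1}$ into $T_2$, where $h$ is a planar field for which
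\[
\|h\|_*:=\|h\|_m+\|\partial_sh\|_m
\]
is small. This norm controls $\sup_s(\|h\|_{H^m}+\|\partial_sh\|_{H^{m-1}})$. Put $M=I+Dh$.

For fixed $s$, composition with an $H^m$ diffeomorphism near the identity, or with its inverse, is uniformly bounded on $H^n$ for $n\le m$ (see \cite{IKT}; extend $h$ to the plane first). The chain rule in $s$ then gives
\begin{equation}\label{comp}
\|g\circ\Phi\|_n\le C_0\|g\|_{X^n(T_2)},\qquad 1\le n\le m.
\end{equation}
If $\varphi\in H_0^m(D)$ is radial, extend $\varphi\circ\Phi^{-1}$ by zero. Its $s$-derivative is $-(\nabla\varphi\cdot M^{-1}\partial_sh)\circ\Phi^{-1}$, so in the same way
\begin{equation}\label{comp2}
\|\varphi\circ\Phi^{-1}\|_m+\|\partial_s(\varphi\circ\Phi^{-1})\|_{m-1}\le C_0\|\varphi\|_{H^m}.
\end{equation}

Let $Y^n$ be the product of $X^n$ and the space of traces of $X^n$ on $|y|=1$. For $n\geq3$, elements of $X^n$ act boundedly on $Y^n$ by multiplication. Define
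\[
\cL g:=\big(\Delta g,\ (g-\partial_\theta^2g)|_{|y|=1}\big).
\]
By the solvability of the Dirichlet problem, $\cL:X^{n+2}\to Y^n$ is an isomorphism. It commutes with $\partial_s$ and $P$. The operator $\partial_\theta-i$ multiplies the $(p,q)$ mode by $ip$, and the modes are orthogonal. Hence \eqref{dioph} gives
\begin{equation}\label{loss}
\|\cI g\|_{Y^n}\le C\|g\|_{Y^{n+1}} .
\end{equation}

Given a planar field $W\in X^{m+1}(T_2)$, set
\[
R:=\cL(W\circ\Phi)-(DW\circ\Phi)\cL h .
\]
The second derivatives of $h$ cancel. With $e_1,e_2$ the standard basis, the two components of $R$ are
\begin{align*}
R^0&=\textstyle\sum_{l}(D^2W\circ\Phi)(Me_l,Me_l),\\
R^1&=W\circ\Phi+(DW\circ\Phi)(y-h)-(D^2W\circ\Phi)\big(M(iy),M(iy)\big).
\end{align*}
So $R$ is one derivative smoother than $\cL h$:
\begin{equation}\label{R}
\|R\|_{Y^{m-1}}\le C_0\|W\|_{m+1}.
\end{equation}

The curves $s\mapsto\Phi(s,y)$ solve $dy/ds=W$ exactly when $\cF:=\partial_sh-W\circ\Phi$ vanishes. Differentiating this definition,
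\[
\partial_sM=(DW\circ\Phi)M+D\cF,\qquad \partial_s\cL h=(DW\circ\Phi)\cL h+R+\cL\cF ,
\]
and therefore
\begin{equation}\label{key}
\partial_s(M^{-1}\cL h)=M^{-1}\big(R+\cL\cF-(D\cF)M^{-1}\cL h\big).
\end{equation}
We shall solve \eqref{key} without the terms in $\cF$, and show afterwards that $\cF=0$.

\subsection{The scheme}
Let $\varphi_*=(1-|y|^2)^m\in H_0^m(D)$. Fix $\eta\in(0,1)$ so small that every radial function within $\eta$ of $\varphi_*$ in $H^m(D)$ is strictly decreasing in $r$, with nonzero derivative, for $0<r\le1/2$. For $a\in\RR^{m+1}$ write $\pi_a=\sum_ja_j|y|^{2j-2}$, and define $a^*$ by $\varphi_*+\pi_{a^*}=0$.

For a radial $g\in H^m(D)$, let $\pi_{a(g)}$ be its Taylor polynomial of degree $m-1$ in the variable $|y|^2$ at $|y|=1$. Then $g-\pi_{a(g)}\in H_0^m(D)$, and
\begin{equation}\label{taylor}
|a(g)|+\|g-\pi_{a(g)}\|_{H^m}\le C_0\|g\|_{H^m}.
\end{equation}

Let $w$ be any strong Beltrami field on $\RR^3$ with
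\begin{equation}\label{w}
\|w\|_{X^{m+1}(T_2)}\le\rho^2\kappa .
\end{equation}
Let $\cC$ be the set of quadruples $(h,\varphi,a,b)$, where $h$ is a planar field on $T_1$, $\varphi\in H^m_0(D)$ is radial, $a\in\RR^{m+1}$, $b$ is a divergence-free vector field on $T_2$, and
\[
\|h\|_*\le A_1\kappa,\qquad\|\varphi-\kappa\varphi_*\|_{H^m}\le\eta\kappa,\qquad|a|\le(|a^*|+1)\kappa,\qquad\|b\|_{m+1}\le A_0\kappa .
\]
The constants $A_0,A_1$ are chosen below. Given an element of $\cC$, define successively
\begin{align*}
u&=w+u_0+\rho\textstyle\sum_ja_jv_j+\rho b, & \bj&=(\varphi\circ\Phi^{-1})u,\\
b^+&=\rho^{-1}\cB\bj|_{T_2}, & W&=W[u+\rho(b^+-b)],\\
h^+&=\cL^{-1}\big(M\,\cI(M^{-1}R)\big), & Z&=\cL^{-1}(M^{-1}R),\\
g&=\varphi+\pi_a-\av\rot Z, & (\varphi^+,a^+)&=\big(\kappa\varphi_*+g-\pi_{a(g)},\ \kappa a^*+a(g)\big).
\end{align*}
Observe that $Z\in X^{m+1}$, so $g\in H^m(D)$, and that $\varphi^++\pi_{a^+}=g$.

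\begin{lem}\label{L.self}
One can choose $A_0$, then any small $\sigma$ satisfying \eqref{dioph}, and then $A_1$, so that for small $\rho$ the map $(h,\varphi,a,b)\mapsto(h^+,\varphi^+,a^+,b^+)$ has a fixed point in $\cC$.
\end{lem}

\begin{proof}
\emph{Bounds for $b^+$ and $h^+$.} Whatever $A_0$ and $A_1$ are, for small $\rho$ we have $u=t+O(\rho)$ in $X^{m+1}(T_2)$, and \eqref{comp}--\eqref{comp2} hold. So $\|\bj\|_m\le C_0\kappa$, and Proposition~\ref{P.pot} gives $\|b^+\|_{m+1}\le C_0\kappa$. We take this constant as $A_0$. It does not depend on $\sigma$, and $b^+$ is divergence-free by \eqref{Bj}.

By \eqref{Wlin} and Proposition~\ref{P.global},
\begin{equation}\label{Wexp}
W=\textstyle\sum_ja_jV_j+E^{-1}b^+_\perp+O(\rho\kappa)\qquad\text{in }X^{m+1}(T_2).
\end{equation}
In particular $\|W\|_{m+1}\le C\kappa$. Then \eqref{R}, \eqref{loss} and
\[
\cL\partial_sh^+=(D\partial_sh)\,\cI(M^{-1}R)+M(1-P)(M^{-1}R)
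\]
give $\|h^+\|_*\le C\kappa$. For small $\rho$ this constant does not depend on $A_1$, and we take it as $A_1$.

\emph{Bound for $g$.} We claim first that
\begin{equation}\label{avZ}
\av\rot Z=\av\big((\rot W)\circ\Phi\big)+O(\kappa^2)\qquad\text{in }H^m(D).
\end{equation}
Indeed, $\cL(Z-W\circ\Phi)=(M^{-1}-I)R-(DW\circ\Phi)\cL h$ is $O(\kappa^2)$ in $Y^{m-2}$, which gives \eqref{avZ} in $H^{m-1}$. Moreover, in $X^{m-1}$,
\[
\Delta Z=M^{-1}R^0=(\Delta W)\circ\Phi+O(\kappa^2)=\nabla\big((\divop W)\circ\Phi\big)+i\nabla\big((\rot W)\circ\Phi\big)+O(\kappa^2).
\]
Apply $P_a$ and use \eqref{Pa}. The gradients of the two averages in \eqref{avZ} then differ by $O(\kappa^2)$ in $H^{m-1}$, and the claim follows.

Next we compute $\rot W$ from \eqref{Wexp}. Since $V_j$ is a polynomial, \eqref{Vj} gives $\av((\rot V_j)\circ\Phi)=|y|^{2j-2}+O(\kappa)$ in $H^m$. For the other term,
\[
D_y(E^{-1}b^+_\perp)=E^{-1}(\rho D_zb^+_\perp)\,D_\zeta\Psi .
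\]
Here $D_\zeta\Psi=E+O(\rho)$, and $E$ is within $C_0\sigma$ of a rotation in $C^1_s$. Conjugating a Jacobian matrix by a rotation does not change $\rot$. Hence
\[
\big\|\rot(E^{-1}b^+_\perp)-\rho\rot_zb^+_\perp\big\|_m\le C_0\sigma\kappa+C\rho\kappa .
\]
By \eqref{rotz} and \eqref{Bj},
\[
\rho\rot_zb^+_\perp=t\cdot\big(\bj+\lambda\cB\bj+\nabla G_0*\divop\bj\big).
\]
As $u$ is divergence-free, $\divop\bj=\beta^{-1}u_\parallel(\partial_s+W[u]\cdot\nabla_y)(\varphi\circ\Phi^{-1})$, which is $O(\kappa)$ in $X^{m-1}$ by \eqref{comp2}. Proposition~\ref{P.pot} now shows that $\rho\rot_zb^+_\perp=\varphi\circ\Phi^{-1}+O(\rho\kappa)$ in $X^m(T_2)$. Composing with $\Phi$, averaging, and using \eqref{avZ}, we arrive at
\[
\|g\|_{H^m}\le(C_0\sigma+C\rho)\kappa .
\]
By \eqref{taylor}, $\varphi^+$ and $a^+$ satisfy the required bounds if $\sigma$, and then $\rho$, are small.

\emph{Continuity.} The set $\cC$ is nonempty, convex, closed and bounded in a separable Hilbert space, so it is compact and metrizable in the weak topology. Along a weakly convergent sequence in $\cC$, the functions $h,\varphi,b$ converge in $C_sC^3_y$ by compact embedding. Then $\bj$ converges uniformly, hence weakly in $X^m$. So $b^+$ converges weakly, hence in $C_sC_y^3$, and $M^{-1}R$ converges uniformly. The remaining operations are bounded linear maps and multiplication by $M$. Since the images are bounded, they converge weakly to the image of the limit. The Schauder--Tychonoff theorem applies.
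\end{proof}

\subsection{Fixed points are solutions}

\begin{theo}\label{T.exist}
Let $\sigma$ and $\rho$ be as in Lemma~\ref{L.self}, with $\rho$ small enough, let $w$ satisfy \eqref{w}, and take a fixed point. Then
\begin{equation}\label{sol}
f:=\lambda+\varphi\circ\Phi^{-1},\qquad u:=w+u_0+\rho\textstyle\sum_ja_jv_j+\cB\bj
\end{equation}
are of class $C^{m-3}$ and solve \eqref{B} in $\RR^3$. The curves $s\mapsto\Phi(s,y)$, $|y|\le1$, are stream lines of $u$. Furthermore, $\|u\|_{C^{m-3}(T_2)}\le C$ and
\begin{equation}\label{small}
\|f-\lambda\|_{C^{m-3}(\RR^3)}+\max_{|\alpha|\le m-3}\ \sup_{\RR^3}\,\langle x\rangle|\partial^\alpha\cB\bj|\le C\rho^3,
\end{equation}
where the norms use Euclidean derivatives.
\end{theo}

\begin{proof}
At a fixed point, $W=W[u]$ and $\av\rot Z=0$. Thus $PZ=P_rZ$ by \eqref{Pa}. Also $\partial_s(M^{-1}\cL h)=M^{-1}R-\cL PZ$. Comparing with \eqref{key},
\[
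\cL(\cF+PZ)=(D\cF)M^{-1}\cL h-(M-I)\cL PZ .
\]
With $e:=\|\cF\|_{m-1}+\|PZ\|_{m-1}$, this gives
\begin{equation}\label{e1}
\|\cF+PZ\|_{m-1}\le C\kappa e .
\end{equation}

The radial part is removed by conservation of flux, as is usual in KAM theory. The density $\mu=u_\parallel\det D_\zeta\Psi/\det E=1+O(\rho)$ satisfies $\partial_s\mu+\divop(\mu W)=0$. For $r\le1$, the integral of $\mu$ over the section of $\Phi(T_r)$ at $s$ is an $\ell$-periodic function of $s$. By the transport theorem and the change of variables $\Phi$, its derivative is
\[
\frac1r\int_{|y|=r}(N\cF)\cdot y,\qquad N:=(\mu\circ\Phi)(\det M)M^{-1}.
\]
Integrating in $s$ yields $P_r(N\cF)=0$. Since $N=I+O(\rho)$ in $X^{m-1}$, we get $\|P_r\cF\|_{m-1}\le C\rho e$. Now $PZ=P_r(\cF+PZ)-P_r\cF$, so \eqref{e1} gives $e\le C\rho e$. Hence
\begin{equation}\label{exact}
\cF=0,\qquad PZ=0 .
\end{equation}
It follows that the curves $\Phi(\cdot,y)$ are stream lines, so $u\cdot\nabla f=0$ and $\divop\bj=0$. By \eqref{Bj}, the field \eqref{sol} satisfies $(\curl-\lambda)u=\bj=(f-\lambda)u$ in $\RR^3$.

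In $X^m(T_2)$, both $u-\tilde u$ and $f-\lambda$ are $O(\rho^m)$. So their $z$-derivatives of order at most $m-3$ are continuous and $O(\rho^3)$. In the coordinates $(s,z)$, Equation \eqref{B} expresses $\partial_su$ as a linear combination of $\nabla_zu$ and $fu$ with fixed smooth coefficients. Likewise, by \eqref{lines},
\[
\partial_sf=-(\beta u_\perp/u_\parallel-i\tau z)\cdot\nabla_zf.
\]
Induction on the number of $s$-derivatives shows that $u=O(1)$ and $f-\lambda=O(\rho^3)$ in $C^{m-3}(T_2)$. Thus $\|\bj\|_{C^{m-3}(\RR^3)}=O(\rho^3)$. Finally $\cB\bj=(\curl+\lambda)(G*\bj)$, and this kernel is locally integrable and $O(1/|x|)$ at infinity. This proves \eqref{small}.
\end{proof}

\subsection{Regularity of the solutions}

\begin{pro}\label{P.reg}
If $\sigma$ and then $\rho$ are small enough, $h$ and $\varphi$ are $C^\infty$ in the open tube $T_1$. Hence $u$ and $f$ are $C^\infty$ outside $\Phi(\partial T_1)$.
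\end{pro}

\begin{proof}
Outside $\Phi(\overline{T_1})$ the field $u$ is a strong Beltrami field, hence analytic. Let $\cH^n=H^n_{\rm loc}(T_1)$ be the usual Sobolev space in the three variables $(s,y)$. As $\Phi$ is obtained by flowing $\Phi(0,\cdot)\in C^{m-2}$ along a $C^{m-3}$ field, $h,\varphi\in\cH^{m-3}$.

Suppose that $h,\varphi\in\cH^n$ with $n\ge m-3$. Then, on $\Phi(T_1)$, $f\in H^n_{\rm loc}$ and, by elliptic regularity, $u\in H^{n+1}_{\rm loc}$. Since $\partial_sh=W\circ\Phi\in\cH^n$ and $\partial_s\varphi=0$, it suffices to prove that $D_y^{n+1}h$ and $D_y^{n+1}\varphi$ are in $L^2_{\rm loc}$.

Fix a radial cutoff $\chi\in C_c^\infty(D)$ and a radial mollifier $S_\delta$ in $y$. Both commute with $P_a$ and $\cI$. For $g\in\cH^j$ put
\[
[g]_j:=\|D_y^{j+1}S_\delta(\chi g)\|_{L^2}.
\]
We write $A\preceq B$ if $A-B$ stays bounded above as $\delta\to0$. That bound may depend on everything, but the constants displayed below do not depend on $n$ or $\chi$.

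Clearly $[g]_j\preceq0$ if $g\in\cH^{j+1}$, and $[g]_j$, $[Dg]_{j-1}$, $[\Delta g]_{j-2}$ differ by bounded quantities. By Friedrichs' lemma, the commutator of $D_yS_\delta$ with a Lipschitz function is bounded on $L^2$ uniformly in $\delta$. With the Leibniz rule this gives, for $g,g'\in\cH^j$ and $j\ge3$,
\begin{equation}\label{prod}
[gg']_j\preceq\|g\|_{L^\infty}[g']_j+\|g'\|_{L^\infty}[g]_j .
\end{equation}
We use this repeatedly, together with the fact that $M-I$, $D^2W$, $Df$ and $\nabla\varphi$ are $O(\kappa)$ in $L^\infty$. Let $U=\rho^{-1}(D_y^2u)\circ\Phi\in\cH^{n-1}$, with $u$ in Cartesian components, and set
\[
\sfh=[h]_n,\qquad\sff=[\varphi]_n,\qquad\sfu=[U]_{n-1}.
\]
Note that $[M^{\pm1}]_{n-1}\preceq C_0\sfh$.

\emph{The elliptic estimate.} Differentiating \eqref{B} twice, we have $\curl D_y^2u=(D_y^2f)u$ and $\divop D_y^2u=0$ modulo $H^{n-1}_{\rm loc}$. Pulled back by $\Phi$, curl and divergence are first order operators with coefficients in $\cH^{n-1}$. By Friedrichs' lemma, their commutators with $D_y^{n-1}S_\delta\chi$, applied to $U$, are bounded in $L^2$. Consider the compactly supported field
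\[
F=\big(D_y^{n-1}S_\delta(\chi U)\big)\circ\Phi^{-1}.
\]
In Euclidean terms, $\|\nabla F\|^2_{L^2}=\|\curl F\|^2_{L^2}+\|\divop F\|^2_{L^2}$. This identity is summed over the tensor indices of $F$, so their rotation under $s\mapsto s+\ell$ is harmless. Since $|D_y(F\circ\Phi)|\le C_0\rho|\nabla F|\circ\Phi$, it gives $\sfu\preceq C_0[(D^2f)\circ\Phi]_{n-2}$. Now
\[
M^T(D^2f\circ\Phi)M=D^2\varphi-(Df\circ\Phi)D^2h,
\]
and therefore
\begin{equation}\label{r1}
\sfu\preceq C_0\sff+C\kappa\sfh .
\end{equation}

\emph{The small divisor estimate.} By \eqref{W}, modulo $\cH^n$, the tensor $D^2W\circ\Phi$ is obtained by applying to $U$ a matrix of class $\cH^n$, namely $v\mapsto E^{-1}v_\perp+O(\rho)v$. So $[D^2W\circ\Phi]_{n-1}\preceq C_0\sfu$. We have $M^{-1}\Delta h=\cI(M^{-1}R^0)$. By \eqref{dioph}, $\|D^{n-1}\cI g\|_{L^2}\le C\|D^ng\|_{L^2}+C_n\|D^{n-1}g\|_{L^2}$, and for $g=S_\delta(\chi M^{-1}R^0)$ the last term is bounded. Hence
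\begin{equation}\label{r2}
\sfh\preceq C[M^{-1}R^0]_{n-1}\preceq C\sfu+C\kappa\sfh .
\end{equation}

\emph{The mean rotation.} As in the proof of Lemma~\ref{L.self}, $E$ is close to a rotation. So, modulo $\cH^n$, the fields $(\nabla\rot W)\circ\Phi$ and $(\nabla_y\rot_zu_\perp)\circ\Phi$ differ by a matrix of class $\cH^n$ and size at most $C_0\sigma+C\rho$ applied to $U$. By \eqref{rotz}, $\rot_zu_\perp=fu_\parallel$. Thus the second field equals $(u_\parallel\circ\Phi)M^{-T}\nabla\varphi$ modulo $\cH^n$. Using $\Delta W=\nabla\divop W+i\nabla\rot W$ and \eqref{prod}, we obtain
\[
\big[M^{-1}R^0-\nabla((\divop W)\circ\Phi)-i\nabla\varphi\big]_{n-1}\preceq C_0\sigma\sfu+C\rho(\sfu+\sff+\sfh).
\]
The projection $P_a$ annihilates the first term by \eqref{exact} and the second by \eqref{Pa}, and it fixes the third. So
\begin{equation}\label{r3}
\sff\preceq C_0\sigma\sfu+C\rho(\sfu+\sff+\sfh).
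\end{equation}

The three quantities are finite for each $\delta>0$. For small $\rho$, \eqref{r1} and \eqref{r2} give $\sfh\preceq C\sfu$ and $\sfu\preceq C_0\sff$. Then \eqref{r3} gives $\sff\preceq(C_0\sigma+C\rho)\sff$. If $\sigma$ and $\rho$ are small, independently of $n$, all three stay bounded as $\delta\to0$. Hence $h,\varphi\in\cH^{n+1}$.
\end{proof}

\section{Knots and links in global generalized Beltrami fields}\label{S.knots}

\subsection{Knotted level sets of the factor}
We can now prove the main result.

\begin{theo}\label{T.knots}
Let $\Gamma_1,\dots,\Gamma_n$ be disjoint smooth embedded closed curves in $\RR^3$, with union $\Gamma$. Let $\lambda\ne0$, $k\ge1$ and $\varepsilon>0$. There are $u\in C^k(\RR^3,\RR^3)$ and $f\in C^k(\RR^3)$ with
\[
\curl u=fu,\qquad\divop u=0\qquad\text{in }\RR^3,
\]
and with the following properties.
\begin{enumerate}
\item $|\partial^\alpha u(x)|\le C\langle x\rangle^{-1}$ for $|\alpha|\le k$.
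\item $f-\lambda$ is supported within distance $\varepsilon$ of $\Gamma$, and $\|f-\lambda\|_{C^k(\RR^3)}<\varepsilon$.
\item There is a diffeomorphism $\Theta$ of $\RR^3$ with $\|\Theta-\mathrm{id}\|_{C^k}<\varepsilon$ such that each $\Theta(\Gamma_i)$ is a vortex line and is the core of a smooth closed solid torus $\Omega_i$ on which $u\ne0$. The function $f|_{\Omega_i}$ attains its maximum exactly on the core. Its other level sets, including $\partial\Omega_i$, are regular invariant tori, on each of which every vortex line is dense.
\item $u$ and $f$ are $C^\infty$ outside $n$ embedded tori that are disjoint from the sets $\Omega_i$.
\end{enumerate}
If, in addition, $w_K$ is a strong Beltrami field defined near a compact set $K$ that is disjoint from $\Gamma$ and has connected complement, one can require that $\|u-w_K\|_{C^k(K)}<\varepsilon$.
\end{theo}

\begin{proof}
Take $m\ge\max\{12,k+3\}$ and $w=0$, and apply Theorem~\ref{T.exist} and Proposition~\ref{P.reg} with $\rho$ small. Items (1), (2) and (4) follow. As $f$ is close to $\lambda$, it does not vanish, so vortex lines and stream lines coincide.

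Let $\Omega_i$ be the $i$-th component of $\Phi(\overline{T_{1/2}})$. The level sets of $f$ there are the tori $\Phi(\{|y|=r\})$ and the core, by the choice of $\eta$. The return map of the stream lines is $y\mapsto e^{i\omega\ell}y$, an irrational rotation.

The core is a smooth graph $z=z(s)$ with $z=O(\rho\kappa)$. It solves \eqref{lines}, so it is bounded in $C^{m-2}$ uniformly in $\rho$. By interpolation it tends to $0$ in $C^k$. For $\Theta$ we translate each normal disk by $z(s)$ and cut off at a fixed distance from $\Gamma$. This proves (3).

For the last assertion, use Theorem~\ref{T.Runge} on $K\cup\overline{T_2}$ in the proof of Proposition~\ref{P.global}. The complement of this set is connected for small $\rho$. We may then assume that $\|u_0-w_K\|_{C^k(K)}\le\rho$ and $\|v_j\|_{C^k(K)}\le1$, and we conclude by \eqref{sol} and \eqref{small}.
\end{proof}

If $\Gamma_i$ is knotted, the restriction of $u$ to $\Omega_i$ has no continuous Euclidean symmetry. Such a symmetry would preserve the core, which would then be a circle.

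\subsection{Global stability of strong Beltrami fields}

\begin{theo}\label{T.stab}
Let $w$ be a strong Beltrami field on $\RR^3$ that tends to zero at infinity, and let $\Gamma,k,\varepsilon$ be as above. For every $x_0$ with $|x_0|$ large enough, there is a $C^k$ solution $(u,f)$ of \eqref{B} on $\RR^3$ that has properties (2)--(4) of Theorem~\ref{T.knots} for the link $x_0+\Gamma$ and satisfies
\[
|\partial^\alpha(u-w)(x)|\le\varepsilon\langle x-x_0\rangle^{-1},\qquad|\alpha|\le k .
\]
\end{theo}

\begin{proof}
Fix $m,\sigma,\rho$ as in the previous proof. By \eqref{sol} and \eqref{small}, there is $\Lambda$ with the following property. For every strong Beltrami field $w'$ satisfying \eqref{w}, the corresponding solution $(u',f')$ obeys $|\partial^\alpha(u'-w')|\le\Lambda\langle x\rangle^{-1}$ for $|\alpha|\le k$.

The components of $w$ solve the Helmholtz equation, so all their derivatives tend to zero at infinity. Hence $w'=(\Lambda/\varepsilon)\,w(\cdot+x_0)$ satisfies \eqref{w} when $|x_0|$ is large. Take $u=(\varepsilon/\Lambda)\,u'(\cdot-x_0)$ and $f=f'(\cdot-x_0)$.
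\end{proof}

\section{Smooth generalized Beltrami fields with data on a disk}\label{S.smooth}

We now let the factor vary along a stream tube that comes from infinity and returns there, so that there are no small divisors. As in Yudovich's theory of planar flows \cite{Yud}, only the supremum of the transported function needs to be controlled.

\begin{theo}\label{T.smooth}
Let $w$ be a strong Beltrami field on $\RR^3$ with $|w|\le C\langle x\rangle^{-1}$. Let $K$ be compact, $k\ge1$ and $\varepsilon>0$. There are a flat disk $\Sigma$ and $\delta>0$ such that, for every $\varphi^0\in C_c^\infty(\Sigma)$ with $\|\varphi^0\|_{L^\infty}\le\delta$, Equation \eqref{B} has a solution $(u,f)$ of class $C^\infty$ on $\RR^3$ with
\[
f|_\Sigma=\lambda+\varphi^0,\qquad|f-\lambda|\le\delta,\qquad|u|\le C\langle x\rangle^2,\qquad\|u-w\|_{C^k(K)}<\varepsilon .
\]
\end{theo}

\begin{proof}
Translate so that $K$ lies in a ball of fixed radius centered at $(d,0,0)$, with $d$ large. In this proof the constants do not depend on $d$ or $\delta$.

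\emph{A confining field.} In cylindrical coordinates, with the Bessel functions evaluated at $\lambda r$, let
\[
U_r=-\frac{2x_3}\lambda J_1,\qquad U_\vartheta=x_3^2J_1+\frac r\lambda J_0,\qquad U_3=\Big(x_3^2+\frac2{\lambda^2}\Big)J_0-\frac r\lambda J_1 .
\]
Direct differentiation gives $\curl U=\lambda U$. Moreover $|U|\le C\langle x\rangle^2$, and $|U|\le Cd^{1/2}$ near $K$. On a thin cylinder $\mathcal Z=\{r\le r_0\}$, both $U_3$ and $|U|$ are comparable to $\langle x_3\rangle^2$, and $U_r=-x_3r(1+O(r^2))$. Let $\Sigma=\{x_3=0,\ r<r_0/2\}$.

Let $\hat u$ be divergence-free and locally log-Lipschitz, with
\begin{equation}\label{conf}
|\hat u-U|\le\eta_0\langle x_3\rangle\qquad\text{on }\mathcal Z .
\end{equation}
If $\eta_0$ is small, $\hat u_3$ and $|\hat u|$ are also comparable to $\langle x_3\rangle^2$ on $\mathcal Z$. The stream lines are unique by Osgood's criterion and can be parametrized by $x_3$. In the region $r_0/2\le r\le r_0$, we have $dr/d|x_3|<0$ for $|x_3|\ge1$ and $dr/d|x_3|\le C\eta_0$ for $|x_3|\le1$. So the lines through $\Sigma$ stay in $r\le3r_0/4$ for all $x_3$.

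Let $\varphi$ be equal to $\varphi^0$ on $\Sigma$, constant along these lines, and zero elsewhere. Then $\divop(\varphi\hat u)=0$, and $\int|\varphi|\hat u_3\,dx_1dx_2$ does not depend on $x_3$. Both facts follow by mollifying $\hat u$. Consequently, for a fixed $A$, the field $\bj=\varphi\hat u$ belongs to the set $\cC'$ of divergence-free fields supported in $\mathcal Z$ such that
\[
|\bj|\le A\delta\langle x_3\rangle^2,\qquad\int|\bj|\,dx_1dx_2\le A\delta\quad\text{for a.e. }x_3 .
\]

\emph{The inhomogeneous equation.} For $\bj\in\cC'$, put $q(x_3)=1/(4\pi\langle x_3\rangle)$ and
\[
\mathcal A(x)=\int\tilde G(x,x')\,\bj(x')\,dx',\qquad\tilde G(x,x')=G(x-x')-q(x_3')\cos\lambda(x_3-x_3').
\]
Let $x'\in\mathcal Z$. If $|x_3'|\ge2(|x|+r_0+1)$, then $|x-x'|=|x_3-x_3'|+O(\langle x\rangle^2/|x_3'|)$, and so
\[
|\tilde G|+|\nabla_x\tilde G|\le C\langle x\rangle^2|x_3'|^{-2}.
\]
This region contributes at most $C\delta\langle x\rangle$ to $|\mathcal A|+|\nabla\mathcal A|$. In the remaining region, $|\tilde G|+|\nabla_x\tilde G|\le C(1+|x-x'|^{-2})$. There we use the pointwise bound on $\bj$ for $|x-x'|<1/\langle x\rangle$ and the integral bound elsewhere. The contribution is again at most $C\delta\langle x\rangle$.

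We have $-(\Delta+\lambda^2)\mathcal A=\bj$. Since $\divop\bj=0$, an integration by parts gives
\[
\divop\mathcal A=-\int q'(x_3')\cos\lambda(x_3-x_3')\,\bj_3(x')\,dx',
\]
which is $O(\delta)$ together with all its derivatives. Thus $b:=(\curl+\lambda)\mathcal A+\lambda^{-1}\nabla\divop\mathcal A$ satisfies
\[
(\curl-\lambda)b=\bj,\qquad\divop b=0,\qquad|b|\le C\delta\langle x\rangle .
\]
It is locally log-Lipschitz, uniformly in $\bj$, because $\bj$ is locally bounded.

\emph{The fixed point.} On $\mathcal Z$ we have $|w|\le C/d$. So $\hat u=U+d^{3/4}w+b$ satisfies \eqref{conf} when $d$ is large and $\delta$ is small, and $\bj\mapsto\varphi\hat u$ maps $\cC'$ to itself. The set $\cC'$ is convex, and it is compact and metrizable in the weak-$*$ topology of the weighted $L^\infty$ space. Weak-$*$ convergence of $\bj$ implies locally uniform convergence of $b$, hence of the stream lines and of $\varphi$. By the Schauder--Tychonoff theorem there is a fixed point. Then $u=d^{-3/4}\hat u$ and $f=\lambda+\varphi$ solve \eqref{B}.

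\emph{Regularity and approximation.} The flow of a log-Lipschitz field is locally H\"older continuous. Hence so is $\varphi$, and $u\in C^1$ by Schauder estimates. Then $\varphi\in C^1$, so $u\in C^{1,1/2}_{\rm loc}$. From here on, $u\in C^{n,1/2}_{\rm loc}$ implies $\varphi\in C^{n,1/2}_{\rm loc}$, which implies $u\in C^{n+1,1/2}_{\rm loc}$. So $u$ and $f$ are smooth.

On a fixed neighborhood of $K$, the difference $u-w=d^{-3/4}(U+b)$ is a strong Beltrami field of size at most $C(d^{-1/4}+\delta d^{1/4})$. Choose $d$ large and then $\delta$ small. Interior estimates give $\|u-w\|_{C^k(K)}<\varepsilon$.
\end{proof}

The main theorem of \cite{EP15} states the following. Given a link, its tubular neighborhoods of any small enough radius are, up to a diffeomorphism close to the identity, vortex tubes of a strong Beltrami field $w$ on $\RR^3$, for some $\lambda\neq0$, with $|w|\le C\langle x\rangle^{-1}$. These tubes persist under divergence-free perturbations that are small in $C^k$ near them, for $k$ large. Applying Theorem~\ref{T.smooth} to this $w$, with $\varphi^0\not\equiv0$, we obtain:

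\begin{cor}
Every link is realized, up to a diffeomorphism close to the identity, by thin vortex tubes of a $C^\infty$ Beltrami field on $\RR^3$ with nonconstant factor and at most quadratic growth.
\end{cor}

\section{Potential estimates in thin tubes}\label{S.pot}

\begin{proof}[Proof of Proposition~\ref{P.pot}]
The change of variables $y\mapsto z/\rho=E(s)y+O(\rho)$ and its inverse have derivatives bounded by $C_0$ up to any fixed order, once $\rho$ is small. Hence $\|g\|_n$ is equivalent, with constants $C_0$, to
\[
\rho^{-1}\sum_{a\le1,\ a+|\alpha|\le n}\rho^{|\alpha|}\,\|\partial_s^a\partial_z^\alpha g\|_{L^2(T_3)} .
\]
Here the derivatives refer to the coordinates $(s,z)$, and $L^2$ to Euclidean volume. The vector fields $\partial_s,\partial_{z_1},\partial_{z_2}$ do not depend on $\rho$ or $\sigma$.

Let $\chi$ be a fixed cutoff that equals $1$ near $\Gamma$ and is supported where these coordinates are defined. The operator $Qg=\chi\,\mathsf K*(\chi g)$ is pseudodifferential with symbol in $S^{-1}_{1,0}$, and so are its iterated commutators with the three vector fields \cite[Chapter VI]{Stein}. If $Q'$ is any of these operators, then $\partial_zQ'$ is bounded on $L^2$, and the kernel of $Q'$ is bounded by $C_0|x-x'|^{-2}$.

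A ball of radius $r\ge\rho$ meets $T_3$ in a set of volume at most $C_0\rho^2r$. Summing over dyadic shells, we get $\sup_x\int_{T_3}|x-x'|^{-2}dx'\le C_0\rho$. Schur's test then yields, for $g$ supported in $T_3$,
\begin{equation}\label{schur}
\|Q'g\|_{L^2(T_3)}+\rho\,\|\partial_zQ'g\|_{L^2(T_3)}\le C_0\rho\,\|g\|_{L^2}.
\end{equation}

Let $a\le1$ and $a+|\alpha|\le n+1$. If $\alpha=0$, commute $\partial_s^a$ with $Q$ and use the first term of \eqref{schur}. If $\alpha\ne0$, keep one $z$-derivative outside and commute all the others with $Q$. This writes $\partial_s^a\partial_z^\alpha Qg$ as a sum of terms $\partial_zQ'(\partial_s^{a'}\partial_z^{\alpha'}g)$ with $a'\le a$ and $|\alpha'|\le|\alpha|-1$. Since $\rho^{|\alpha|}\le\rho\cdot\rho^{|\alpha'|}$, the second term of \eqref{schur} gives the desired bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} K. Abe, Existence of vortex rings in Beltrami flows, \emph{Comm. Math. Phys.} 391 (2022), 873--899.

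\bibitem{AS} T. Alazard, C. Shao, KAM via standard fixed point theorems, arXiv:2312.13971.

\bibitem{Arnold} V.I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, \emph{Ann. Inst. Fourier} 16 (1966), 319--361.

\bibitem{CC} D. Chae, P. Constantin, Remarks on a Liouville-type theorem for Beltrami flows, \emph{Int. Math. Res. Not.} (2015), 10012--10016.

\bibitem{CK} J.N. Clelland, T. Klotz, Beltrami fields with nonconstant proportionality factor, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 767--800.

\bibitem{ELP} A. Enciso, A. Luque, D. Peralta-Salas, MHD equilibria with nonconstant pressure in nondegenerate toroidal domains, arXiv:2104.08149.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, Counterexamples to Grad's conjecture of any knot type, arXiv:2611.21574.

\bibitem{EP12} A. Enciso, D. Peralta-Salas, Knots and links in steady solutions of the Euler equation, \emph{Ann. of Math.} 175 (2012), 345--367.

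\bibitem{EP15} A. Enciso, D. Peralta-Salas, Existence of knotted vortex tubes in steady Euler flows, \emph{Acta Math.} 214 (2015), 61--134.

\bibitem{EP16} A. Enciso, D. Peralta-Salas, Beltrami fields with a nonconstant proportionality factor are rare, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 243--260.

\bibitem{EPS} A. Enciso, D. Poyato, J. Soler, Stability results, almost global generalized Beltrami fields and applications to vortex structures in the Euler equations, \emph{Comm. Math. Phys.} 360 (2018), 197--269; arXiv:1605.06626.

\bibitem{GLT} J. G\'omez-Serrano, L. Liehr, M.A. Taylor, Counterexamples to Grad's conjecture, arXiv:2609.24739.

\bibitem{GR} H. Grad, H. Rubin, Hydromagnetic equilibria and force-free fields, \emph{Proc. Second UN Conf. on the Peaceful Uses of Atomic Energy} 31 (1958), 190--197.

\bibitem{Her} M.R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, Vol.~2, Ast\'erisque 144 (1986).

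\bibitem{IKT} H. Inci, T. Kappeler, P. Topalov, On the regularity of the composition of diffeomorphisms, \emph{Mem. Amer. Math. Soc.} 226 (2013).

\bibitem{KNW} R. Kaiser, M. Neudert, W. von Wahl, On the existence of force-free magnetic fields with small nonconstant $\alpha$ in exterior domains, \emph{Comm. Math. Phys.} 211 (2000), 111--136.

\bibitem{Lan} M. Landreman, Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces, arXiv:2609.26742.

\bibitem{Mer} C. Mercier, Equilibrium and stability of a toroidal magnetohydrodynamic system in the neighbourhood of a magnetic axis, \emph{Nucl. Fusion} 4 (1964), 213--226.

\bibitem{Nad} N. Nadirashvili, Liouville theorem for Beltrami flow, \emph{Geom. Funct. Anal.} 24 (2014), 916--921.

\bibitem{PS} D. Peralta-Salas, R. Slobodeanu, Seifert type magnetohydrostatic equilibria in rotationally symmetric toroidal domains, arXiv:2610.08519.

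\bibitem{SBKB} W. Sengupta, A. Bhattacharjee, T.J. Klotz, A.O. Brown, Exact force-free three-dimensional toroidal equilibria and the sawtooth $q(0)$ problem, arXiv:2611.31603.

\bibitem{Stein} E.M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Yud} V.I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. i Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
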